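\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Pexp}{\mathcal{P}_{\rm exp}(\Gamma)}

\title[A Continuum Kawasaki Model via Simultaneous Jumps]{The Global
Evolution of a Continuum Kawasaki Model: A Short Proof by
Simultaneous Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Infinitely many mutually repelling particles jumping in $\R^d$ are
considered. By a theorem of Bara\'nska and Kozitsky, the equations
for their correlation functions have a unique global solution for
every sub-Poissonian initial state, and this solution describes a
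sub-Poissonian state at all times. A short self-contained proof of
this theorem is given. The solution is obtained as the limit of a
discrete time evolution in which all the particles attempt their
jumps at once. Positivity and the global bound hold at every step of
this evolution and are inherited by the limit.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Posing}

In the continuum Kawasaki model, the points of a locally finite set
$\gamma\subset\R^d$ jump at random, and a jump is the less likely the
more crowded its target is. A state of the model is a probability
measure on the set $\Gamma$ of all such $\gamma$. It is called
\emph{sub-Poissonian} if its correlation functions are dominated by
those of a homogeneous Poisson measure. Berns, Kondratiev, Kozitsky
and Kutoviy \cite{BKKK} constructed the evolution of sub-Poissonian
states on a bounded time interval; see also \cite{BKK} for a related
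construction. Bara\'nska and Kozitsky \cite{BK} proved that this
evolution exists for all times. They treated a two-component model by
the same method in \cite{BK2}, and Kozitsky and R\"ockner \cite{KR}
used the result of \cite{BK} to construct the corresponding Markov
process.

The proof in \cite{BK} starts from a local solution given by a power
series. To see that this solution comes from a state, it is
approximated by evolutions of finite systems. These are built by
perturbation theory of stochastic semigroups and matched with the
series by the Denjoy--Carleman theorem. The state is then supplied by
the solution of the moment problem on $\Gamma$, see \cite{KK,Lenard}.
Finally, a comparison with an auxiliary equation gives a bound that
permits continuation in time.

Our aim is to prove the same theorem without any of these steps. We
approximate the evolution by \emph{states of the infinite system}
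that are defined for all times and obey the required bound by
construction. Besides basic measure theory and calculus in Banach
spaces, the proof uses only Kolmogorov's extension theorem.

\subsection{Presenting the result}

The model is specified by the operator
\begin{equation}\label{L}
(LF)(\gamma)=\sum_{x\in\gamma}\int_{\R^d}c(x,y,\gamma)
\left[F(\gamma\setminus x\cup y)-F(\gamma)\right]dy,
\end{equation}
with the rate $c$ given in (\ref{c}) below. Because the interaction
is repulsive, $c(x,y,\gamma)\le a(x-y)$, where the free jump kernel
$a$ has a finite integral $\alpha$. Theorem \ref{main} states that
the correlation functions $k_0^{(n)}$ of a sub-Poissonian state
evolve, in a unique way and for all $t>0$, into correlation functions
$k_t^{(n)}$ of a sub-Poissonian state, and that
\begin{equation}\label{intro}
0\le k_t^{(n)}\le e^{\alpha nt}\|k_0^{(n)}\|_{L^\infty}.
\end{equation}

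The idea of the proof is the following. Take $h\le1/\alpha$, freeze
$\gamma$, and let each $x\in\gamma$, independently of the others,
jump into $dy$ with probability $h\,c(x,y,\gamma)dy$ and stay
otherwise. The transition kernel of a particle is at most
$\delta_x(dy)+h\,a(x-y)dy$, which does not involve $\gamma$. Hence
one such step multiplies the supremum of the $n$-th correlation
function by at most $(1+\alpha h)^n$, and this gives (\ref{intro}).
Up to $O(h^2)$, the step is also an Euler step for the equations to
be solved. A single lemma of Gronwall type then yields both the
convergence as $h\to0$ and the uniqueness.

Two of the ingredients have precedents. A discrete time approximation
with simultaneous births and deaths, expanded in powers of the time
step, was used for the Glauber dynamics by Finkelshtein, Kondratiev,
Kutoviy and Zhizhina \cite{FKKZ}; see \cite{FKK} for the resulting
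evolution of states. There, a smallness condition makes the step a
contraction in one Banach space, and the limit is a semigroup in that
space. Our step is a jump analog of theirs, and we need neither
smallness nor contractivity. The time dependent weight in the proof
of Lemma \ref{gronwall} is a standard device for
Cauchy--Kovalevskaya (Ovsyannikov) type problems, cf.\ \cite{Ukai}.

\section{Preliminaries and the Model}

\subsection{Configuration spaces}

Write $X=\R^d$. The set $\Gamma$ carries the $\sigma$-field generated
by the maps $\gamma\mapsto|\gamma\cap\Lambda|$, where $|\cdot|$
denotes cardinality and $\Lambda$, here and below, is a bounded Borel
subset of $X$. Let $\Gamma_0$ be the set of finite configurations,
and let $\Gamma_\Lambda$ consist of those contained in $\Lambda$. For
a state $\mu$, let $\mu^\Lambda$ be the law of $\gamma\cap\Lambda$.
By Kolmogorov's extension theorem, any family of probability measures
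on the spaces $\Gamma_\Lambda$ that is consistent under restriction
is the family $\{\mu^\Lambda\}$ of exactly one state $\mu$.

A function $G$ on $\Gamma_0$ is identified with the sequence of
symmetric functions $G^{(n)}(x_1,\dots,x_n)=G(\{x_1,\dots,x_n\})$,
$n\ge0$, where $G^{(0)}=G(\emptyset)$. The words `almost everywhere'
refer to Lebesgue measure on each $X^n$, that is, to the
Lebesgue--Poisson measure on $\Gamma_0$. By $\gamma^{[n]}$ we denote
the set of all $n$-tuples $\bx=(x_1,\dots,x_n)$ of distinct points of
$\gamma$, and $\bx^{i,y}$ stands for $\bx$ with $x_i$ replaced by
$y$. A \emph{test function} is a bounded Borel function on $X^n$ with
bounded support.

\subsection{Correlation functions}

For $k=(k^{(n)})_{n\ge0}$, put
\[
|k|_n=\|k^{(n)}\|_{L^\infty(X^n)},\qquad |k|_0=|k^{(0)}|.
\]
\begin{definition}
A state $\mu$ has the \emph{correlation function} $k_\mu$ if
$k_\mu^{(0)}=1$ and
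\begin{equation}\label{corr}
\int_\Gamma\sum_{\bx\in\gamma^{[n]}}g(\bx)\,\mu(d\gamma)
=\int_{X^n}g(\bx)k_\mu^{(n)}(\bx)\,d\bx
\end{equation}
for all $n\ge1$ and all test functions $g$. The set $\Pexp$ of
\emph{sub-Poissonian} states consists of those $\mu$ for which, in
addition, $\sup_ne^{-\vartheta n}|k_\mu|_n<\infty$ for some
$\vartheta\in\R$.
\end{definition}
In \cite{BK}, the same class is introduced through the Bogoliubov
functional, of which the $k_\mu^{(n)}$ are the Taylor coefficients;
cf.\ \cite[Sect.~2.2]{KR}. Clearly $k_\mu\ge0$, and (\ref{corr})
extends to all Borel $g$ that are nonnegative or integrable.

Let $B_{\rm bs}^\star$ be the set of all $G$ such that each $G^{(n)}$
is a test function, only finitely many of them are nonzero, and
$(KG)(\gamma):=\sum_{\eta\subset\gamma,\ \eta\in\Gamma_0}G(\eta)\ge0$
for all $\gamma$. Set
\[
\langle\!\langle G,k\rangle\!\rangle
=\sum_{n\ge0}\frac1{n!}\int_{X^n}G^{(n)}(\bx)k^{(n)}(\bx)\,d\bx .
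\]
For $\mu\in\Pexp$, by (\ref{corr}) and Fubini's theorem we have
\begin{equation}\label{K}
\int_\Gamma KG\,d\mu=\langle\!\langle G,k_\mu\rangle\!\rangle
\end{equation}
for every measurable $G$ with
$\langle\!\langle|G|,k_\mu\rangle\!\rangle<\infty$. In particular,
$\langle\!\langle G,k_\mu\rangle\!\rangle\ge0$ for
$G\in B_{\rm bs}^\star$.

\subsection{The model}

The rate in (\ref{L}) is
\begin{equation}\label{c}
c(x,y,\gamma)=a(x-y)\prod_{z\in\gamma}\tau_y(z),\qquad
\tau_y(z)=e^{-\phi(y-z)},
\end{equation}
where $a$ and $\phi$ are even nonnegative Borel functions such that
\begin{equation}\label{ass}
\alpha:=\int_Xa(x)\,dx<\infty,\qquad
\beta:=\int_X\bigl(1-e^{-\phi(x)}\bigr)dx<\infty .
\end{equation}
These are the conditions of \cite{BKKK}. They follow from those of
\cite{BK}, where $\phi$ is integrable and bounded. We leave aside the
trivial case $\alpha=0$. Define
\[
(W_yk)^{(n)}(\bx)=\prod_{i=1}^n\tau_y(x_i)\sum_{l\ge0}\frac1{l!}
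\int_{X^l}k^{(n+l)}(\bx,\bz)\prod_{j=1}^l
\bigl(\tau_y(z_j)-1\bigr)d\bz,
\]
which is $e(\tau_y;\cdot)Q_yk$ in the notation of \cite{BK}. The
operator that governs the correlation functions in \cite{BK,BKKK} is
\begin{equation}\label{LD}
(L^\Delta k)^{(n)}(\bx)=\sum_{i=1}^n\int_Xa(x_i-y)
\Bigl[(W_{x_i}k)^{(n)}(\bx^{i,y})-(W_yk)^{(n)}(\bx)\Bigr]dy,
\end{equation}
with $(L^\Delta k)^{(0)}=0$. For completeness, we verify the known
relation between $L^\Delta$ and the jump rates. For bounded Borel $g$
on $X^n$, let
\[
(A_i^\gamma g)(\bx)=\int_Xc(x_i,y,\gamma)
\bigl[g(\bx^{i,y})-g(\bx)\bigr]dy .
\]
This operator acts on the $i$-th variable only, with $\gamma$ as a
parameter.

\begin{lemma}\label{dual}
For each $\mu\in\Pexp$ and each test function $g$ on $X^n$,
\[
\int_\Gamma\sum_{\bx\in\gamma^{[n]}}\sum_{i=1}^n(A_i^\gamma g)(\bx)\,
\mu(d\gamma)=\int_{X^n}g(\bx)(L^\Delta k_\mu)^{(n)}(\bx)\,d\bx .
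\]
\end{lemma}
\begin{proof}
Fix $y$. By (\ref{corr}) and (\ref{ass}), the sum
$\sum_{z\in\gamma}(1-\tau_y(z))$ is finite for $\mu$-almost all
$\gamma$. For such $\gamma$ and $\bx\in\gamma^{[n]}$,
\[
\prod_{z\in\gamma}\tau_y(z)=\prod_{i=1}^n\tau_y(x_i)
\sum_{l\ge0}\frac1{l!}\sum_{\bz:\,(\bx,\bz)\in\gamma^{[n+l]}}\
\prod_{j=1}^l\bigl(\tau_y(z_j)-1\bigr).
\]
Since $\sum_l\beta^l|k_\mu|_{n+l}/l!<\infty$, we may apply
(\ref{corr}) term by term. For every integrable $f$, this gives
\[
\int_\Gamma\sum_{\bx\in\gamma^{[n]}}f(\bx)
\prod_{z\in\gamma}\tau_y(z)\,\mu(d\gamma)
=\int_{X^n}f(\bx)(W_yk_\mu)^{(n)}(\bx)\,d\bx .
\]
Take $f(\bx)=a(x_i-y)[g(\bx^{i,y})-g(\bx)]$, both terms of which are
integrable in $(\bx,y)$, and integrate over $y$. Interchange the
variables $x_i$ and $y$ in the term on the right that contains
$g(\bx^{i,y})$, and sum over $i$.
\end{proof}

\section{The result}

For $\vartheta\in\R$, let $\cK_\vartheta$ be the Banach space of
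sequences $k$ of symmetric functions $k^{(n)}\in L^\infty(X^n)$ with
\[
\|k\|_\vartheta:=\sup_{n\ge0}e^{-\vartheta n}|k|_n<\infty .
\]
As in \cite{BK}, the union $\cK=\bigcup_\vartheta\cK_\vartheta$ is
given the locally convex inductive topology. Thus, a seminorm on
$\cK$ is continuous exactly when it is continuous on every
$\cK_\vartheta$. By $\cK^\star$ we denote the set of $k\in\cK$ such
that $\langle\!\langle G,k\rangle\!\rangle\ge0$ for all
$G\in B_{\rm bs}^\star$. From (\ref{ass}), (\ref{LD}) and
$0\le\tau_y\le1$ we get
\begin{equation}\label{est}
|L^\Delta k|_n\le2\alpha n\sum_{l\ge0}\frac{\beta^l}{l!}|k|_{n+l}
\le2\alpha n\,e^{\vartheta n}\exp(\beta e^\vartheta)\|k\|_\vartheta .
\end{equation}
Hence $L^\Delta:\cK_\vartheta\to\cK_{\vartheta'}$ is bounded whenever
$\vartheta<\vartheta'$. Consider the problem
\begin{equation}\label{CP}
\frac d{dt}k_t=L^\Delta k_t,\qquad k_t|_{t=0}=k_0 .
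\end{equation}
\begin{definition}
A \emph{global solution} of (\ref{CP}) is a continuously
differentiable map $[0,+\infty)\ni t\mapsto k_t\in\cK$ that satisfies
(\ref{CP}).
\end{definition}
The next statement contains the main theorem of \cite{BK}.
\begin{theorem}\label{main}
Let (\ref{ass}) hold, and let $k_0=k_{\mu_0}$ with $\mu_0\in\Pexp$.
Then (\ref{CP}) has exactly one global solution. For every $t\ge0$,
there is exactly one $\mu_t\in\Pexp$ with $k_t=k_{\mu_t}$; in
particular, $k_t\in\cK^\star$ and $k_t(\emptyset)=1$. Furthermore,
\begin{equation}\label{bound}
|k_t|_n\le e^{\alpha nt}|k_0|_n,\qquad n\ge0,\quad t\ge0 .
\end{equation}
Thus, if $k_0(\eta)\le C^{|\eta|}$ almost everywhere, then
$0\le k_t(\eta)\le C^{|\eta|}e^{\alpha t|\eta|}$ almost everywhere,
for each $t\ge0$.
\end{theorem}

\section{The Proof of Theorem \ref{main}}

We show that: (a) the integral inequality associated with (\ref{est})
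has only the zero solution; (b) bounded limits of correlation
functions are correlation functions; (c) one round of simultaneous
jumps is an approximate Euler step for (\ref{CP}). These three facts
are independent of each other, and are put together in the last
subsection.

\subsection{The uniqueness lemma}

\begin{lemma}\label{gronwall}
Let $m_n:[0,T]\to[0,+\infty)$, $n\ge0$, be measurable functions such
that $\sup_{n,t}e^{-\vartheta n}m_n(t)<\infty$ for some $\vartheta$,
and
\begin{equation}\label{ineq}
m_n(t)\le2\alpha n\int_0^t\sum_{l\ge0}\frac{\beta^l}{l!}
m_{n+l}(s)\,ds,\qquad n\ge0,\quad t\in[0,T].
\end{equation}
Then all the $m_n$ vanish identically.
\end{lemma}
\begin{proof}
Put $b=4\alpha\exp(\beta e^{\vartheta+1})$, $T_1=\min\{T,1/b\}$, and
\[
M=\sup\bigl\{e^{-(\vartheta+bt)n}m_n(t):\ n\ge0,\ t\le T_1\bigr\}
<\infty .
\]
Since $bs\le1$ for $s\le T_1$, it follows from (\ref{ineq}) that
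\[
m_n(t)\le\frac M2\int_0^tbn\,e^{(\vartheta+bs)n}ds
\le\frac M2e^{(\vartheta+bt)n},\qquad t\le T_1 .
\]
So $M\le M/2$, that is, $M=0$. The functions $m_n(T_1+\cdot)$ then
satisfy the assumptions on $[0,T-T_1]$ with the same $\vartheta$, and
hence with the same $b$. Finitely many repetitions cover $[0,T]$.
\end{proof}

\subsection{The identification lemma}

Since we approximate by states, we do not have to solve a moment
problem. The classical inclusion--exclusion formula for the inverse
of $K$, cf.\ \cite{KK,Lenard}, is enough.

\begin{lemma}\label{closed}
Let $\mu_j\in\Pexp$ satisfy $\sup_j\|k_{\mu_j}\|_\vartheta<\infty$
for some $\vartheta$, and let $|k_{\mu_j}-k|_n\to0$ for each $n$.
Then $k=k_\mu$ for exactly one $\mu\in\Pexp$.
\end{lemma}
\begin{proof}
The signed measures $\sigma$ on $\Gamma_\Lambda$ with
$\|\sigma\|_\Lambda:=\int2^{|\eta|}|\sigma|(d\eta)<\infty$ form a
Banach space. Given a measurable $F$ on $\Gamma_\Lambda$ with
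$|F(\eta)|\le2^{|\eta|}$, put
\[
G(\eta)=\sum_{\xi\subset\eta}(-1)^{|\eta\setminus\xi|}F(\xi),
\qquad\eta\in\Gamma_\Lambda,
\]
and $G=0$ outside $\Gamma_\Lambda$. Then $|G(\eta)|\le3^{|\eta|}$ and
$(KG)(\gamma)=F(\gamma\cap\Lambda)$. Apply (\ref{K}) and take the
supremum over $F$. For all $\mu,\nu\in\Pexp$, this yields
$\|\mu^\Lambda\|_\Lambda<\infty$ and
\[
\|\mu^\Lambda-\nu^\Lambda\|_\Lambda\le
\sum_{n\ge0}\frac{(3\operatorname{vol}\Lambda)^n}{n!}
|k_\mu-k_\nu|_n .
\]
This proves the uniqueness. By dominated convergence, it also shows
that $(\mu_j^\Lambda)_j$ is a Cauchy sequence for each $\Lambda$. The
limits are consistent probability measures, and so are the
projections of a state $\mu$. If a test function $g$ vanishes outside
$\Lambda^n$, then $\sum_{\bx\in\gamma^{[n]}}g(\bx)$ depends only on
$\gamma\cap\Lambda$, and its modulus is at most
$n!\,2^{|\gamma\cap\Lambda|}\sup|g|$. We may therefore pass to the
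limit in (\ref{corr}) written for $\mu_j$, which gives
$k_\mu=k\in\cK_\vartheta$.
\end{proof}

\subsection{An auxiliary evolution}

Let $0<h\le1/\alpha$, and let $\gamma$ be a random configuration with
law $\mu\in\Pexp$. Given $\gamma$, move its points independently,
sending $x\in\gamma$ to a random point $x'$ with law
\[
h\,c(x,y,\gamma)\,dy+
\Bigl(1-h\int_Xc(x,z,\gamma)\,dz\Bigr)\delta_x(dy).
\]
This is a probability measure because
$0\le c(x,y,\gamma)\le a(x-y)$. Let $P_h\mu$ be the law of
$\gamma'=\{x':x\in\gamma\}$.

\begin{lemma}\label{step}
The law $P_h\mu$ belongs to $\Pexp$, and for all $n\ge0$,
\begin{align}
|k_{P_h\mu}|_n&\le(1+\alpha h)^n|k_\mu|_n,\label{stab}\\
|k_{P_h\mu}-k_\mu-hL^\Delta k_\mu|_n&\le(\alpha h)^2\,3^n|k_\mu|_n .
\label{cons}
\end{align}
\end{lemma}
\begin{proof}
Only $n\ge1$ needs attention. Write $\bx'=(x_1',\dots,x_n')$. By
independence, for bounded Borel $g$ on $X^n$ we have
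\begin{equation}\label{prod}
\mathbb E\bigl[g(\bx')\,\big|\,\gamma\bigr]
=\Bigl(\prod_{i=1}^n(1+hA_i^\gamma)g\Bigr)(\bx),
\qquad\bx\in\gamma^{[n]} .
\end{equation}
Put $(J_ig)(\bx)=\int_Xa(x_i-y)g(\bx^{i,y})\,dy$. The operator $J_i$
does not depend on $\gamma$, preserves positivity, and multiplies the
integral of a nonnegative function by $\alpha$.

For $g\ge0$, we have $0\le(1+hA_i^\gamma)g\le(1+hJ_i)g$. Hence, by
(\ref{prod}) and (\ref{corr}),
\begin{equation}\label{dom}
\mathbb E\sum_{\bx\in\gamma^{[n]}}g(\bx')
\le\int_{X^n}k_\mu^{(n)}\prod_{i=1}^n(1+hJ_i)g\,d\bx
\le(1+\alpha h)^n|k_\mu|_n\int_{X^n}g\,d\bx .
\end{equation}
Take for $g$ the indicator of a ball in $X$, and then that of the
diagonal in $X^2$. It follows that, almost surely, $\gamma'$ is
locally finite and the points $x'$ are distinct. So $P_h\mu$ is a
state, and $\bx'$ runs through $(\gamma')^{[n]}$ exactly once. By the
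Radon--Nikodym theorem, (\ref{dom}) shows that $k_{P_h\mu}$ exists
and satisfies (\ref{stab}).

Now let $g$ be any test function. Expanding the product in
(\ref{prod}), we get
\[
\int_{X^n}g\,k_{P_h\mu}^{(n)}\,d\bx=
\sum_{S\subset\{1,\dots,n\}}h^{|S|}\int_\Gamma
\sum_{\bx\in\gamma^{[n]}}\Bigl(\prod_{i\in S}A_i^\gamma g\Bigr)(\bx)
\,\mu(d\gamma).
\]
Since $|\prod_{i\in S}A_i^\gamma g|\le\prod_{i\in S}(J_i+\alpha)|g|$,
by (\ref{corr}) the term indexed by $S$ converges absolutely and has
modulus at most $(2\alpha h)^{|S|}|k_\mu|_n\|g\|_{L^1}$. The term
with $S=\emptyset$ equals $\int gk_\mu^{(n)}d\bx$. By Lemma
\ref{dual}, the terms with $|S|=1$ add up to
$h\int g(L^\Delta k_\mu)^{(n)}d\bx$. For the remaining ones,
$\alpha h\le1$ gives
\[
\sum_{|S|\ge2}(2\alpha h)^{|S|}\le(\alpha h)^2\sum_S2^{|S|}
=(\alpha h)^2\,3^n .
\]
Taking the supremum over $g$ with $\|g\|_{L^1}\le1$, we obtain
(\ref{cons}).
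\end{proof}

\subsection{The global solution}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} For integer $j\ge\alpha$ and $t\ge0$, let $k_{j,t}$
be the correlation function of the state
$(P_{1/j})^{\lfloor jt\rfloor}\mu_0$. It is a step function of $t$,
and by (\ref{stab}),
\begin{equation}\label{apriori}
|k_{j,t}|_n\le e^{\alpha nt}|k_0|_n .
\end{equation}
Take $\vartheta_0$ with $k_0\in\cK_{\vartheta_0}$, fix any $T>0$, and
put $\vartheta=\vartheta_0+\alpha T$. Then
$\|k_{j,t}\|_\vartheta\le\|k_0\|_{\vartheta_0}$ for all $j$ and
$t\le T$. This bound provides the domination in all the limits below.

Sum (\ref{cons}), with $h=1/j$, over the $\lfloor jt\rfloor\le jT$
steps made by time $t$. On the remaining interval
$[\lfloor jt\rfloor/j,t]$, of length less than $1/j$, use
(\ref{est}). This gives
\begin{equation}\label{approx}
\Bigl|k_{j,t}-k_0-\int_0^tL^\Delta k_{j,s}\,ds\Bigr|_n\le\frac{D_n}j,
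\qquad t\le T,
\end{equation}
where $D_n=[\alpha^2T3^n+2\alpha n\exp(\beta e^\vartheta)]
e^{\vartheta n}\|k_0\|_{\vartheta_0}$. Subtract two such relations,
and apply the first estimate in (\ref{est}) and Fatou's lemma. We
find that the measurable functions
\[
m_n(t)=\limsup_{i,j\to\infty}|k_{i,t}-k_{j,t}|_n
\le2e^{\vartheta n}\|k_0\|_{\vartheta_0}
\]
satisfy (\ref{ineq}). By Lemma \ref{gronwall} they vanish. As $T$ is
arbitrary, $k_{j,t}^{(n)}$ converges in $L^\infty(X^n)$ to some
$k_t^{(n)}$ for all $n$ and $t\ge0$. Now (\ref{apriori}) gives
(\ref{bound}), and Lemma \ref{closed} gives the unique
$\mu_t\in\Pexp$ with $k_t=k_{\mu_t}$. In particular, $k_t\ge0$,
$k_t(\emptyset)=1$, and $k_t\in\cK^\star$ by (\ref{K}).

By (\ref{est}), $|L^\Delta(k_{j,s}-k_s)|_n\to0$ for each $s\le T$,
and boundedly in $s$. Hence (\ref{approx}) turns into
\begin{equation}\label{integral}
k_t^{(n)}=k_0^{(n)}+\int_0^t(L^\Delta k_s)^{(n)}ds,\qquad t\le T,
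\end{equation}
with a Bochner integral in $L^\infty(X^n)$. Let
$\vartheta<\vartheta'<\vartheta''$. Since $L^\Delta k_s$ is bounded
in $\cK_{\vartheta'}$, (\ref{integral}) shows that $t\mapsto k_t$ is
Lipschitz continuous in $\cK_{\vartheta'}$ on $[0,T]$. Then
$s\mapsto L^\Delta k_s$ is continuous in $\cK_{\vartheta''}$. By
(\ref{integral}) again, $k_t$ is continuously differentiable in
$\cK_{\vartheta''}$, hence in $\cK$, and satisfies (\ref{CP}) on
$[0,T]$. Thus it is a global solution.

\emph{Uniqueness.} Let $v_t$ be the difference of two global
solutions, and fix $T>0$. The seminorms $|\cdot|_n$ are continuous on
$\cK$, so $v_t^{(n)}$ is continuously differentiable in
$L^\infty(X^n)$ and $v_t^{(n)}=\int_0^t(L^\Delta v_s)^{(n)}ds$. By
(\ref{est}), the functions $m_n(t)=|v_t|_n$ satisfy (\ref{ineq}).
Lemma \ref{gronwall} will give $v_t=0$ on $[0,T]$ once we know that
$\sup_{t\le T}\|v_t\|_\vartheta<\infty$ for some $\vartheta$.

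Suppose that there is no such $\vartheta$. Then for each
$j\in\mathbb N$ there are $t_j\le T$ and $n_j\ge0$ with
$e^{-jn_j}|v_{t_j}|_{n_j}>j$. Put $p(k)=\sup_je^{-jn_j}|k|_{n_j}$. On
each $\cK_\vartheta$ we have
$p(k)\le\|k\|_\vartheta\sup_je^{(\vartheta-j)n_j}$, and the last
supremum is finite. So $p$ is a continuous seminorm on $\cK$, and
$t\mapsto p(v_t)$ is bounded on $[0,T]$. This contradicts
$p(v_{t_j})>j$.
\end{proof}

\end{document}
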